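# A Rademacher chaos can be exactly Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a standard Gaussian variable can be written as a homogeneous multilinear form of finite degree in independent random signs. This is impossible in every Poisson chaos and in every Wiener chaos of order at least two. We also prove that, in every order at least two, no finite number of moments implies a central limit theorem on Rademacher chaos.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. The Rademacher chaos $\mathcal C_m$ consists of the sums
$$\sum_{i_1<\dots<i_m}a_{i_1\dots i_m}\varepsilon_{i_1}\cdots\varepsilon_{i_m},\qquad \sum a_{i_1\dots i_m}^2<\infty .$$
Throughout, $G$ is a standard Gaussian variable.

**Known results.** On a fixed Wiener chaos [NP] or Poisson chaos [DP, DVZ], a normalized sequence is asymptotically normal if its fourth moments tend to 3. The limit is never attained. There is no nondegenerate Gaussian variable in a Wiener chaos of order at least two [NP], or in any Poisson chaos [DP].

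On $\mathcal C_m$ the fourth moment condition suffices if the maximal influence of a coordinate also tends to zero. This is de Jong's theorem [dJ], quantified by Döbler and Krokowski [DK] and extended in [Z, D]. For each $m\ge2$, [DK] also gives a non-Gaussian $F\in\mathcal C_m$ with $\mathbb EF^2=1$ and $\mathbb EF^4=3$.

Small influences are not necessary, as $\varepsilon_1(\varepsilon_2+\dots+\varepsilon_{n+1})/\sqrt n$ shows. But there too the Gaussian comes from a sum of uniformly negligible terms. In general, Herry, Malicet and Poly [HMP] proved that every limit in law of polynomials of degree at most $d$ in signs is a polynomial of degree at most $d$ in signs and additional independent Gaussians.

This leaves two questions. Can finitely many higher moments replace the influence condition? Must normality come from negligible terms at all? Both answers are no.

**Theorem A.** There is $m_0$ such that, for every $m\ge m_0$, the chaos $\mathcal C_m$ contains a variable whose law is exactly $N(0,1)$.

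**Theorem B.** For all $m\ge2$ and $K\ge1$ there is $F\in\mathcal C_m$, depending on finitely many signs, with $\mathbb EF^j=\mathbb EG^j$ for $1\le j\le K$.

The range of $m$ in Theorem B is sharp, since the fourth moment suffices for $m=1$ [DK]. Theorem A has three immediate consequences.

1. If $F$ is the variable in Theorem A, the finite chaoses $\mathbb E[F\mid\varepsilon_1,\dots,\varepsilon_n]$ converge to a Gaussian *almost surely*. So asymptotic normality does not even imply asymptotic independence from a fixed finite set of coordinates.
2. $\mathcal C_m$ contains an i.i.d. Gaussian sequence, and hence a Brownian motion.
3. The extra Gaussians in [HMP] can be removed at a bounded cost in degree. Every limit in law of polynomials of degree at most $d$ in signs is the law of a polynomial of degree at most $m_0d$ in signs alone.

I do not compute $m_0$, and I do not know whether $m_0=2$ is possible.

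**Outline.** We construct $G$ in law as $2W\operatorname{Re}(XX')$, with three independent chaoses as factors. The planar variables $X,X'$ have tails of order $e^{-|x|^4}$ and approximately satisfy a Gamma-function identity (Section 6). The bounded factor $W$ corrects the error exactly (Section 7). For this we must realize *prescribed* compactly supported densities by chaoses, which is done in Sections 4 and 5.

## 2. Proof of Theorem B

Assume $K\ge3$. Let $\mathcal S\subset\mathbb R^{K-2}$ be the set of cumulant vectors $(\kappa_3,\dots,\kappa_K)$ of nonzero elements of $\mathcal C_2$ depending on finitely many signs. It is closed under addition.

*Each $\kappa_r$ takes both signs on $\mathcal S$.* For large $n$, the form $Q=(\sum_{i\le n}\varepsilon_i)^2/n-1$ has $\kappa_3,\dots,\kappa_K>0$, because $G^2-1$ does. Negative values are given by $-Q$ for odd $r$, and by $\varepsilon_1\varepsilon_2$ for $r=4$.

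For $r=2k\ge6$, choose by induction $Q'$ with $\kappa_k(Q')<0$. For large $c$, write $c+Q'=\sum_iL_i(\varepsilon)^2$ with linear forms $L_i$. With independent standard Gaussians $G_i$,
$$\mathbb E e^{z\sum L_iG_i}=\mathbb Ee^{z^2(c+Q')/2},\qquad\text{so}\qquad\kappa_{2k}\Big(\sum L_iG_i\Big)=(2k-1)!!\,\kappa_k(Q')<0 .$$
Now replace each $G_i$ by a long normalized sum of fresh signs.

*The set $\mathcal S$ contains $0$.* Suppose a nonzero linear functional were nonnegative on $\mathcal S$. Dilating the forms would show that the highest cumulant it involves has constant sign, which is false. So the convex cone generated by $\mathcal S$ is the whole space.

The map $(t_1,\dots,t_{K-2})\mapsto(\kappa_r(Q)\sum_it_i^r)_r$ has nonzero Jacobian at distinct positive $t_i$. Hence $\mathcal S$ contains a ball $B(x_0,\delta)$, and therefore every $B(nx_0,n\delta)$. Write $-x_0=\sum c_ix_i$ with $c_i\ge0$ and $x_i\in\mathcal S$. For large $n$, the point $-\sum\lfloor nc_i\rfloor x_i$ lies in $B(nx_0,n\delta)$. Thus $0\in\mathcal S$.

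Normalize the corresponding form and multiply it by $m-2$ fresh signs. ∎

## 3. Preliminaries

### 3.1 Smoothness

Write $\hat h(t)=\int e^{it\cdot x}h(x)\,dx$. A hat on a random variable denotes its characteristic function. Call $h$ *Gevrey* if $\|h\|_{C^k}\le(Ck)^{Ck}$ for some $C$ and all $k\ge1$. For $b>0$ put
$$|h|_b=\sup_t e^{b\log^3(2+|t|)}|\hat h(t)|,\qquad \|h\|_b=\sup_{k\ge0}e^{-2k^{3/2}/\sqrt{27b}}\,\|h\|_{C^k}.$$
On a compact analytic manifold, define $\|\cdot\|_b$ using a finite atlas. Call $h$ *regular* if $\|h\|_b<\infty$ for some $b$.

We have $\max_{x\ge0}(kx-bx^3)=2k^{3/2}/\sqrt{27b}$ and $(Ck)^{Ck}=e^{o(k^{3/2})}$. This gives the following facts for $b'<b$, which we use freely.

* $\|h\|_{b'}\le C|h|_b$. If $h$ is supported in a fixed compact set, then also $|h|_{b'}\le C\|h\|_b$.
* On compact sets, differentiation, multiplication by a Gevrey function and composition with an analytic map are bounded from $\|\cdot\|_b$ to $\|\cdot\|_{b'}$.
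* On a compact manifold, closed $\|\cdot\|_b$-balls are compact for $\|\cdot\|_{b'}$. On such a ball, weak, uniform and $\|\cdot\|_{b'}$ convergence agree.

A uniform variable on $[-1,1]$ lies in $\mathcal C_1$, by binary expansion. With independent such variables $U_k$, put $S=\sum_k U_k/(8k^2)\in\mathcal C_1$. Then $|S|\le1/4$ and
$$|\hat S(t)|\le Ce^{-c|t|^{1/2}+|\operatorname{Im}t|}\qquad(t\in\mathbb C),\tag{1}$$
so $S$ has a Gevrey density. In $\mathbb R^n$, $S$ denotes a vector of independent copies. For real $t$ and $b'<b''$, the inequality $\log(2+|t|)\le j\log2+\log(2+2^{-j}|t|)$ gives
$$e^{b'\log^3(2+|t|)}\,|\hat S(2^{-j}t)|^{1/2}\le Ce^{b''(j\log2)^3}.\tag{2}$$

### 3.2 Admissible laws

A *polynomial* of degree at most $d$ is a random vector with components in $\mathcal C_0\oplus\dots\oplus\mathcal C_d$. A law is *$d$-admissible* if it is the law of such a polynomial and its symmetrization (under $x\mapsto-x$) is the law of a vector with components in $\mathcal C_d$. It is *admissible* if this holds for some $d$.

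Multiplying by fresh signs increases $d$ at will. Finite mixtures of admissible laws with dyadic rational weights are admissible. For the chaos part, iterate $\frac{\varepsilon+\varepsilon'}2F+\frac{\varepsilon-\varepsilon'}2F'$. The resulting $d$ depends only on the weights and the degrees of the components.

**Lemma 1.** Colour some of the signs with colours $1,\dots,c$. Let $F=\sum_{\emptyset\ne A\subset[c]}F_A$ with $F_A\in\mathcal C_{d_A}$ and $d_A\le d$. Suppose that in each monomial of $F_A$, the colours occurring an odd number of times are exactly those of $A$. Then $F$ has the law of a chaos of order $2^{2c-1}d$.

*Proof.* Replace each sign by a product of $2^{c-1}$ fresh signs. For each nonempty $B\subset[c]$, multiply all variables with colour in $B$ by one common product of
$$L_B=2^cd+\sum_{A'\neq\emptyset}(-1)^{|A'\cap B|}d_{A'}$$
fresh signs. The joint law of the variables is unchanged. By orthogonality of characters, a monomial of $F_A$ acquires degree $2^{c-1}d_A+\sum_{B:\,|A\cap B|\text{ odd}}L_B=2^{2c-1}d$. ∎

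Call a polynomial *partite* if all signs can be coloured with finitely many colours so that no monomial repeats a colour. Its law is then admissible: multiply by a fresh sign of a new colour and apply Lemma 1.

Any other bounded polynomial can be made admissible by adding a smooth component, which we call *debris*, at a place of our choice.

**Lemma 2.** Fix $d$, $L$ and an open ball $O\subset\mathbb R^k$. There are $d'$ and $p=2^{-K}$ with the following property. For each polynomial $F$ of degree at most $d$ with $|F|\le L$, there is a probability density $\nu_F$ supported in $O$ such that $p\,\mathrm{Law}(F)+(1-p)\nu_F$ is $d'$-admissible. The $\nu_F$ are uniformly Gevrey, and $\|\nu_F-\nu_{F'}\|_b\le C_b\|F-F'\|_\infty$ for every $b$.

*Proof.* Write $F=\sum_{j\le d}F_j$ with $F_j\in\mathcal C_j$. For $0\le t\le1$, the sum $\sum t^jF_j$ is an average of values of $F$. Hence $\|F_j\|_\infty\le C_d\|F\|_\infty$.

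Partition the characters of $\{\pm1\}^K$ into $d+1$ classes, and let $g_j$ be the average of class $j$. Then $g_j(\mathbf 1)=1$. For large $K$, Hoeffding's inequality shows that a random partition makes all $g_j(s)$ with $s\ne\mathbf 1$ as small as we wish.

Let $x_0$ be the centre of $O$. With fresh signs $s\in\{\pm1\}^K$, $z$, $z'$, consider
$$z'\sum_jg_j(s)F_j+1_{\{s\ne\mathbf 1\}}(zx_0+\delta S).$$
Give each of $s_1,\dots,s_K,z,z'$ its own colour, and give the signs of $S$ one more colour. Lemma 1 applies. The law of this variable is the symmetrization of the required mixture, where $\nu_F$ is the conditional law of $x_0+\delta S+z'\sum g_j(s)F_j$ given $s\ne\mathbf 1$. The mixture itself is clearly the law of a polynomial.

For small $\delta$ and large $K$, the law $\nu_F$ is supported in $O$. The independent summand $\delta S$ gives the estimates. ∎

## 4. Prescribing a smooth density

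Let $U$ be uniform on $[0,1]$. Let $S'=c(1+S)$ be independent of $U$, with $c$ chosen so that $\mathbb E[1/S']=1$. The equal mixture of
$$-US',\qquad U,\qquad 1+U,\qquad 2+US'$$
has a Gevrey density $\beta_0\le 1/4$. It is supported in $[-5/3,11/3]$ and equals $1/4$ on $[0,2]$. So this smooth law has a uniform component whose binary digits we can use.

**Lemma 3.** Fix $n$ and $b,\epsilon>0$. There are a Gevrey probability density $\beta\le1$ on $\mathbb R^n$ and constants $r,C>0$ with the following property. For each vector field $g$ supported in $[\frac14,\frac34]^n$ with $|g|_{3b}\le r$, there is a partite polynomial $V_g\in[-3.9,3.9]^n$ with density
$$\beta-\operatorname{div}g+e(g),\qquad |e(g)|_{5b}\le\epsilon|g|_{3b}.$$
The colouring does not depend on $g$, and $\|V_g-V_{g'}\|_\infty\le C|g-g'|_{3b}$.

*Proof.* **Construction.** Let $V$ have independent coordinates of law $\beta_0$, constructed as above. Let $I\subset[0,1]^n$ be a grid cube of side $4^{-j}$ and centre $x_I$. Let $E_I$ be the event that every coordinate uses the component $U$ and that $V\in I$. After changing some signs, $E_I=\{s_1=\dots=s_{m_j}=1\}$, where $m_j=2n(j+1)$.

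The indicator of $E_I$ has high degree. We replace it by a variant of the parity-sampling trick of Babai and Boppana–Lagarias [B, BL]. With fresh signs $r_k,r_k'$ and $r_0=1$, put
$$\xi_k=\tfrac{1+s_k}2\,r_{k-1}r_k+\tfrac{1-s_k}2\,r_k'\quad(1\le k\le m_j),\qquad T=\sum_k\xi_k,\qquad R=r_{m_j}.$$
Given the signs defining $V$, the $\xi_k$ are independent uniform signs. On $E_I$ we have $R=\prod\xi_k$. Off $E_I$, the sign $R$ is independent of the $\xi_k$. Thus
$$\mathbb E[Re^{i\tau T}\mid\text{signs of }V]=1_{E_I}(i\sin\tau)^{m_j}.\tag{3}$$

Fix a large $J$. For $j>J$, each direction $l\le n$ and each $I$, build such a pair $(T_{j,l,I},R_{j,l,I})$ from fresh signs. At level $J$ use instead $T=0$ and $R=1_{E_I}$, and set $m_J=0$, so that (3) still holds.

Put $a_j=2^{-(2n+3)j}$. With functions $\theta_{j,l}$ to be chosen linearly in $g$, define
$$N_j=a_j\sum_{l,I}T_{j,l,I}\,e_l,\qquad Y_j=\sum_{l,I}\theta_{j,l}(x_I)R_{j,l,I}\,e_l,$$
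$$V_g=V+\sum_{j\ge J}B_j\,(2^{-j}S_j+N_j+Y_j).$$
Here the $S_j$ are fresh copies of $S$, and the $B_j$ are fresh Bernoulli$(1/4)$ variables. Note that $|N_j|\le4^{-j}$.

This polynomial is partite. Give separate colours to the finitely many signs defining the level-$J$ events. Use one colour for the remaining digits, one for all signs in copies of $S$, and one for the $r_k'$. Use two colours for the $r_k$, according to the parity of $k$, and two for the signs in the $B_j$.

When $g=0$, the added sum is independent of $V$. So $V_0$ has a Gevrey density $\beta\le1$.

**Linearization.** We have
$$\hat V_g(t)=\mathbb E\Big[e^{it\cdot V}\prod_j\Big(\tfrac34+\tfrac14\hat S(2^{-j}t)e^{it\cdot(N_j+Y_j)}\Big)\Big].$$
Expand to first order in the $Y_j$. The constant term is $\hat\beta$. The remainder is at most
$$|t|^2\Big(\sum_j\|Y_j\|_\infty|\hat S(2^{-j}t)|^{1/2}\Big)^2.\tag{4}$$
By (3), the linear term is
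$$\sum_{j,l}it_lK_{j,l}(t)\sum_{I}4^{-nj}\theta_{j,l}(x_I)e^{it\cdot x_I}.\tag{5}$$
Here, with $\phi_k(t)=\frac34+\frac14\hat S(2^{-k}t)\hat N_k(t)$,
$$K_{j,l}(t)=4^{-n-1}\hat S(2^{-j}t)\,(i\tan a_jt_l)^{m_j}\hat N_j(t)\prod_{l'}\frac{\sin(4^{-j}t_{l'}/2)}{4^{-j}t_{l'}/2}\prod_{k\ne j}\phi_k(t).$$
The cosines in $\hat N_j$ cancel the poles of the tangent, and $|K_{j,l}(t)|\le|\hat S(2^{-j}t)|$ for real $t$.

**Inversion.** Take an even Gevrey cutoff $\chi$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_j(t)=\prod_l\chi(2^{-j}t_l)$. Changing one factor at a time, write $\chi_j-\chi_{j-1}=\sum_l\psi_{j,l}$ for $j>J$. On the support of $\psi_{j,l}$ we have $|t|_\infty\le2^{j+1}$ and $|t_l|\ge2^{j-1}$. Put $\psi_{J,l}=\chi_J$.

For large $J$ we claim that
$$|K_{j,l}|\ge e^{-Cj^2}\quad\text{within complex distance }2^{j/8}\text{ of }\operatorname{supp}\psi_{j,l},\tag{6}$$
with $C$ depending only on $n$.

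In this region $|\hat S(2^{-k}t)\hat N_k(t)|\le2$. For $k\ge j/4$ this follows from the support bounds. For $J\le k<j/4$ it follows from (1). Hence $|\phi_k|\ge1/4$. Also $|\phi_k-1|\le C2^{j-k}$ for $k\ge j$. So the product of the $\phi_k$ has modulus at least $c4^{-j}$. The tangent factor has modulus at least $(ca_j2^j)^{m_j}\ge e^{-Cj^2}$. The other factors are bounded below. This proves (6).

Define real functions $\theta_{j,l}$ by
$$\hat\theta_{J,l}=\frac{\chi_J\,\hat g_l}{K_{J,l}},\qquad \hat\theta_{j,l}=\frac{\psi_{j,l}\;t\cdot\hat g}{t_lK_{j,l}}\quad(j>J).$$
If the inner sums in (5) were replaced by $\hat\theta_{j,l}(t)$, then (5) would equal $it\cdot\hat g$, the transform of $-\operatorname{div}g$. There are three errors.

*(a) Extending the inner sums to the whole grid.* The omitted centres are at distance at least $1/4$ from $\operatorname{supp}g$. By (6) and Cauchy's estimates, the multiplier taking $\hat g$ to $\hat\theta_{j,l}$ has $k$-th derivatives at most $e^{Cj^2}(Ck)^{Ck}2^{-jk/8}$. Integrate by parts $k=j^3$ times. The kernel of the multiplier is then at most $e^{-cj^4}(1+|x|)^{-n-1}$ for $|x|\ge1/4$. By (2), the total error has $|\cdot|_{5b}$-norm at most $\sum_{j\ge J}e^{Cj^3-cj^4}|g|_{3b}$.

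*(b) Poisson summation.* The sum over the whole grid is $\hat\theta_{j,l}(t)+\sum_{k\in\mathbb Z^n\setminus0}\pm\hat\theta_{j,l}(t+2\pi4^jk)$. The extra terms vanish for $|t|<4^j$. Elsewhere their contribution to (5) is at most $e^{Cj^2}|t|e^{-c|t|^{1/4}}|g|_{3b}$, by (1).

Choose $J$ so large that (a) and (b) together have $|\cdot|_{5b}$-norm at most $\frac\epsilon2|g|_{3b}$.

*(c) The remainder.* By (6), $\|Y_j\|_\infty\le C_J|g|_{3b}\,e^{-2.9b(j\log2)^3}$. This gives uniform convergence of the series and the Lipschitz bound. By (2), it also shows that (4) is at most $C_J|g|_{3b}^2e^{-5b\log^3(2+|t|)}$. Choose $r$ small. ∎

The error in Lemma 3 is both smaller and smoother than the input. We now remove it by a fixed point argument.

**Proposition 4.** Let $M$ be a compact connected analytic Riemannian manifold without boundary. Let $\Phi:M\to\mathbb R^k$ be polynomial in suitable analytic coordinates near each point, and a submersion at some point. Let $\rho$ be a positive regular probability density on $M$.

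For every $b_0>0$ there are $\delta>0$ and $d$ such that $\Phi_*(\rho+u)$ is $d$-admissible whenever $\int u=0$ and $\|u\|_{b_0}\le\delta$.

*Proof.* Choose $b$ with $4b\le b_0$ and $\|\rho\|_{5b}<\infty$. Let $n=\dim M$. A *chart* is an analytic embedding $\iota$ of a neighbourhood of $[-4,4]^n$ into $M$ such that $\Phi\circ\iota$ is polynomial. It is *flat* if $\Phi\circ\iota$ is affine and onto. The critical set $Z$ of $\Phi$ is closed and, by analyticity, null. Flat charts exist around every point outside $Z$.

Fix a flat chart $\iota_0$ and put $\Omega=\iota_0((\frac13,\frac23)^n)$. Choose a small ball $O\subset\mathbb R^k$ so that densities $\nu$ on $O$ lift linearly to densities $\tilde\nu$ supported in $\Omega$, with $\Phi_*\tilde\nu=\nu$. To lift, tensor with a fixed Gevrey probability density in the fibre coordinates.

For a chart $\iota$ and a polynomial $V\in[-4,4]^n$, call
$$p\,\iota_*\mathrm{Law}(V)+(1-p)\,\tilde\nu_{\Phi(\iota(V))}$$
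a *piece*, with $p$ and $\nu$ from Lemma 2. If $\iota$ is flat and $V$ is partite, take $p=1$ instead. The image of a piece under $\Phi$ is admissible. So it suffices to write $\rho+u$ as a finite mixture of pieces with fixed dyadic weights and bounded degrees.

**Adjustable pieces.** Choose charts $\iota_1,\dots,\iota_q$ whose images of $(\frac13,\frac23)^n$ cover $M$. Every $h$ of integral zero can be written, linearly in $h$, as
$$h=-\sum_{i=1}^q\iota_{i*}\operatorname{div}g_i,\qquad \operatorname{supp}g_i\subset[\tfrac14,\tfrac34]^n,\qquad |g_i|_{3b}\le C\|h\|_{3.5b}.$$
To do so, use a Gevrey partition of unity. Move mass through fixed bumps in the overlaps until each part has integral zero. Then integrate one variable at a time.

In chart $i$, use the piece built from $V_{g_i/(w_ip_i)}$. Here $p_i$ is its constant $p$, and $w_i$ is a small dyadic weight. Take $\epsilon$ small in Lemma 3. Compared with $h=0$, the total density changes by $h+E_1(h)+D(h)$, where $\|E_1(h)\|_{4b}\le\frac14\|h\|_{4b}$. The change $D(h)$ in the debris has integral zero, is supported in $\Omega$, and satisfies $\|D(h)\|_{4b}\le C_1\|h\|_{4b}$.

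Cancel $D(h)$ with one more piece, in the flat chart $\iota_0$. It creates no debris. Apply Lemma 3 there with $\epsilon$ small in terms of $C_1$.

We conclude that, for some $r>0$ and all $h$ of integral zero with $\|h\|_{4b}\le r$, the total change is
$$h+E(h),\qquad\|E(h)\|_{4b}\le\tfrac12\|h\|_{4b}.$$
The Lipschitz bounds in Lemmas 2 and 3 show that $E$ is continuous on this ball for uniform convergence. Take the weights so small that at $h=0$ these pieces have total density below $\rho/2$. Let $\rho'\ge\rho/2$ be what remains of $\rho$.

**Fixed pieces.** Let $f\ge0$ be supported inside a chart $\iota$, with $\|f\|_{4.5b}<\infty$. Then $f$ is a $\|\cdot\|_{4b}$-limit of positive dyadic combinations of bumps $\iota_*\mathrm{Law}(x+\eta S)$. Indeed, first convolve $f$ with the law of $\eta S$, and then discretize $f$.

Split $\rho'=\rho''+\rho'''$ by a Gevrey cutoff, so that $\rho'''$ vanishes near $Z$, while $\rho''$ vanishes on $\overline\Omega$ and has arbitrarily small mass. Approximate $\rho''$ by bumps in the charts $\iota_1,\dots,\iota_q$. The degrees of these bumps are fixed. So realizing them as pieces adds Gevrey debris in $\Omega$ of supremum at most $C\int\rho''$, which we make smaller than $\min\rho'$. Subtract this debris from $\rho'''$, and approximate the result by bumps in flat charts.

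Reserve one bump in advance, and adjust its weight at the end to make the total mass 1. Together with the adjustable pieces at $h=0$, we obtain a dyadic mixture $\rho_0$ of pieces with $\|\rho-\rho_0\|_{4b}\le r/4$.

**Conclusion.** Suppose $\|u\|_{4b}\le r/4$. The continuous map $h\mapsto u+\rho-\rho_0-E(h)$ preserves the compact convex set $\{\int h=0,\ \|h\|_{4b}\le r\}\subset C(M)$. Schauder's theorem gives $h$ with $\rho_0+h+E(h)=\rho+u$. ∎

We use two examples.

**Example 1.** On the unit sphere of $\mathbb R^a\times\mathbb R^2$, take $\Phi(x,y)=|x|^2$. Near $x=0$ it is polynomial in coordinates that include $x$. Near $y=0$ it equals $1-|y|^2$. Elsewhere it is a submersion. The uniform measure maps to the density proportional to $u^{a/2-1}$ on $[0,1]$.

**Example 2.** The projection $\pi(x,y)=x$ maps the uniform measure on $\mathbb S^3\subset\mathbb R^2\times\mathbb R^2$ to the uniform law on the disc. It is a submersion where $y\ne0$. Near $y=0$, take $(v,t)\in\mathbb R^2\times\mathbb R$ near $\{|v|=1,\,t=0\}$ and put
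$$x=v\,(3-|v|^2-t^2)/2 .$$
As a function of $(|v|,t)$, the quantity $1-|x|^2$ has a nondegenerate minimum $0$ at $(1,0)$. The analytic Morse lemma writes it as $|y|^2$, with $y$ an analytic coordinate change of $(|v|,t)$. So $(v,t)$ are coordinates on $\mathbb S^3$ in which $\pi$ is polynomial. Proposition 4 therefore applies to $\sum_{j\le N}a_j\pi(\omega_j)$ on $(\mathbb S^3)^N$, for any $a_j>0$.

## 5. Singular endpoints

A real function $w$ defined near $0+$ is a *$\gamma$-germ with coefficient $c>0$* if it extends holomorphically to a truncated sector around the positive axis, and there $w(x)=cx^{\gamma-1}(1+O(|x|^{1/4}))$.

The next construction is modelled on the expansion of an exponential variable as $\sum B_jq^jV_j$, with Bernoulli $B_j$ and exponential $V_j$.

**Lemma 5.** There are absolute constants $d,C$ with the following property. Let $w$ be a $\gamma$-germ with coefficient $c$, where $\gamma\in\{1,\frac32\}$. For all small $p>0$ there are $y>0$, tending to $0$ with $p$, and a polynomial $E\in[0,Cy]$ of degree at most $d$, whose density $e$ satisfies:

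* $pe=w$ on $(0,y)$;
* $pe(x)\le Ccx^{\gamma-1}$ for all $x>0$;
* $e$ is regular on compact subsets of $(0,\infty)$.

*Proof.* Replace $w(x)$ by $yw(yx)/p$, where $cy^\gamma/p=c_*$ and $c_*$ is a constant fixed below. We may then assume that $w=c_*x^{\gamma-1}(1+v)$, with $|v|\le\eta|x|^{1/4}$ in a fixed sector of radius 20 and with $\eta$ as small as we like. We must match $w$ on $(0,1)$.

**The target.** Convolutions are on the half-line. Write $w=c_*x^{\gamma-1}*(\delta_0+f)$, where $f$ is a constant multiple of $(x^{1-\gamma}*(x^{\gamma-1}v))''$. In a smaller sector, $f$ is holomorphic and $O(\eta|x|^{-3/4})$.

Truncate $f$ at $x=10$. This defines a function $w^\circ$ on $(0,\infty)$ that agrees with $w$ on $(0,10)$. The series $\ell=\sum_{m\ge1}(-1)^{m-1}f^{*m}/m$ obeys the same bound as $f$ for $|x|<10$. The Laplace transform of $w^\circ$ is $\exp(-z\int_0^\infty e^{-zx}N^\circ(x)\,dx)$, where
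$$N^\circ(e^s)=-\gamma s+c'+\tau(s),\qquad \tau(s)=-\int_0^{e^s}\ell,\qquad c'=\gamma\,\Gamma'(1)-\log(c_*\Gamma(\gamma)).$$
Norms in the variable $s$ are taken on $(-\infty,2]$. Cauchy's estimates give $\|\tau\|_3=O(\eta)$.

It suffices to construct $E$ whose corresponding function $N$ equals $N^\circ$ on $(0,1)$. The law of $E$ is then $w^\circ$ convolved with the convolution exponential of $d(N^\circ-N)$, a signed measure on $[1,\infty)$. So it agrees with $w$ on $(0,1)$.

**The series.** Take $q=e^{-\lambda}$ with $1-q$ a small power of $1/2$, and put $\omega=e^\lambda-1$. Let
$$E=\sum_{j\ge0}B_jq^{j/\gamma}V_j,$$
where all variables are independent, $B_j$ is Bernoulli$(1-q)$, and $V_j$ has a density $\nu_j$ supported in $[1,7]$. Expanding the logarithm of the Laplace transform gives
$$N(e^s)=\sum_{j\ge0}\Lambda[\nu_j](s+j\lambda/\gamma),\qquad \Lambda[\nu](s)=\sum_{m\ge1}\frac{(-1)^{m-1}\omega^m}{m}\int_{e^s}^\infty\nu^{*m}.$$

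First let every $\nu_j$ equal $\nu=\beta_0(\cdot-3)$. The function $H=\Lambda[\nu]/\lambda$ equals 1 on $s\le0$. Uniformly for small $\lambda$, we have $\|H^{(k)}\|_{L^1}\le(Ck)^{Ck}$ for $k\ge1$. Comparing the sum with an integral gives
$$N(e^s)=\gamma\int_s^\infty H+\sigma(s),\qquad\|\sigma\|_3\le C\lambda .$$
Choose $c_*$ so that $c'=\gamma\int_0^\infty H$. Then $\gamma\int_s^\infty H=-\gamma s+c'$ for $s\le0$.

Now perturb. Take $\chi$ supported in $(\log3,\log4)$ with $\omega\sum_{j\in\mathbb Z}\chi(s+j\lambda/\gamma)=1$. Normalizing a fixed nonnegative Gevrey bump gives such a $\chi$ with Gevrey bounds uniform in $\lambda$. For $\|h\|_3\le r$, define $\nu_j$ by
$$\int_{e^s}^\infty(\nu_j-\nu)=\chi(s)\,h(s-j\lambda/\gamma).$$
This perturbs only the uniform component of $\nu$ on $[3,4]$. Fix $r$ small, independently of $\lambda$. By Proposition 4 and Example 1 with $a=2$, all the $\nu_j$ are then laws of polynomials of one fixed degree.

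For $s\le0$, the terms with $m=1$ change $N(e^s)$ by exactly $h(s)$. Let $Q(h)$ be the change coming from the terms with $m\ge2$.

Since $|\nu_j|_{2.8}\le C$ and $|\hat\nu_j|\le1$, we have $\|\nu_j^{*m}\|_5\le C$ uniformly in $j$ and $m\ge2$. The function $x\mapsto\int_x^\infty(\nu_j^{*m}-\nu^{*m})$ is supported in $[m,7m]$. So for given $s$ and $m$, only $O(1/\lambda)$ indices $j$ contribute. Passing from $x$ to $s$ costs at most $(Cmk)^k$ on $k$-th derivatives, and $\sum_{m\ge2}\omega^mm^k\le C\omega^2(Ck)^k$. Hence $\|Q(h)\|_3\le C\lambda$.

Fix $\lambda$ small, and then take $\eta$ small. The map $h\mapsto\tau-\sigma-Q(h)$ preserves $\{\|h\|_3\le r\}$. For locally uniform convergence, this convex set is compact and the map is continuous. The Schauder–Tychonoff theorem gives a fixed point. For it, $N=N^\circ$ on $(0,1)$.

Finally, $E\le7/(1-q^{1/\gamma})$. The first index with $B_j=1$ equals $j$ with probability $(1-q)q^j$. On this event $E$ has a regular density, bounded by $Cq^{-j/\gamma}$ and supported in $[q^{j/\gamma},Cq^{j/\gamma}]$. Summing over $j$ gives the remaining assertions. ∎

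**Proposition 6.** Let $w$ be a positive analytic probability density on $(0,1)$. Suppose that $w(x)$ is a $\frac32$-germ and $w(1-x)$ is a $1$-germ. Then $w$ is admissible.

*Proof.* Let $c,c_1$ be the two coefficients. Fix an integer $K\ge2C$, with $C$ from Lemma 5. Apply that lemma $K$ times to $(w-\frac c2x^{1/2})/K$. Use small dyadic weights $p_i$ for which the intervals $[y_i,Cy_i]$ are disjoint.

The sum $\sum p_ie_i$ equals $w-\frac c2x^{1/2}$ near 0. On its support it is at most $w-\frac c4x^{1/2}$, because each $x$ lies in at most one of these intervals. Do the same at 1, starting from $w(1-x)-c_1/2$.

Apply Lemma 2 to these $2K$ polynomials with $O=(\frac13,\frac23)$, and give the resulting admissible laws the weights $p_i/p$. The constant $p$ of Lemma 2 is fixed. So the debris is uniformly small when the $p_i$ are small.

Subtract all these weighted laws from $w$. The remainder has dyadic mass and is positive on $(0,1)$. It equals $\frac c2x^{1/2}$ near 0 and $c_1/2$ near 1. It is therefore $x^{1/2}$ times a positive regular function on $[0,1]$. After normalization it is admissible, by Proposition 4 and Example 1 with $a=3$. ∎

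## 6. The tails

We use the following standard form of Laplace inversion, obtained by integrating along the boundary rays.

**(L)** Suppose $E$ is holomorphic on $\{w\neq0:|\arg w|\le\frac\pi2+\theta\}$ and $|E(w)|\le K|w|^{-\alpha}$, with $0<\alpha<1$. Then $E(w)=\int_0^\infty e^{-wu}m(u)\,du$ for $\operatorname{Re}w>0$. Here $m$ is holomorphic for $|\arg u|<\theta/2$, and $|m(u)|\le CK|u|^{\alpha-1}$. The same holds with a sum of two such bounds.

Use polar coordinates $(r,\varphi)$ on $\mathbb R^2$. For a radial profile $p$ and $\ell\in\{0,2\}$, put
$$A_p(s)=\int_{\mathbb R^2}r^sp(r)\,dx,\qquad f_p^\ell(z)=\int_{\mathbb R^2}e^{zx_1}p(r)\cos\ell\varphi\,dx .$$
On the sectors $\mathcal D=\{|\arg(s+\frac74)|\le\frac\pi2+\frac\pi{50}\}$ and $\Sigma=\{|\arg z|\le\frac{7\pi}{16}\}$, define for holomorphic functions
$$\|\mu\|_{\mathcal D}=|\mu(\infty)|+\sup_{\mathcal D}(1+|s|)^{1/4}|\mu-\mu(\infty)|,$$
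$$\|Q\|_\Sigma=|Q(\infty)|+\sup_\Sigma(1+|z|)^{1/3}|Q-Q(\infty)|.$$

Fix $k\in\{2,4\}$. Let $P=P_k$ be the planar probability density proportional to $r^ke^{-r^4}$. Then $A_P(s)=\Gamma(\frac{s+k+2}4)/\Gamma(\frac{k+2}4)$.

**Proposition 7.** For every $\delta>0$ there are profiles $p_0,p_2$ with
$$\|A_{p_0}/A_P-1\|_{\mathcal D}+\|A_{p_2}/A_P-\tfrac9{10}\|_{\mathcal D}<\delta$$
such that, for every $t\in[0,1]$, the function $p_0(r)+t\,p_2(r)\cos2\varphi$ is the density of a planar Rademacher chaos.

The proof occupies the rest of this section. Put $w=3(z/4)^{4/3}$ and $\kappa=(k-2)/4$. All asymptotics in $z$ are uniform in closed subsectors of $\{\operatorname{Re}z>0\}$.

### Step 1. A series with the right growth

The transform of $e^{-r^4}$ is
$$f^*(z)=\frac{\pi^{3/2}}2\sum_{j\ge0}\frac{(z^2/8)^j}{j!\,\Gamma(1+j/2)} .$$
Wright's theorem [W] states that, for $\rho>0$ and $|\arg\zeta|\le\pi-\epsilon$,
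$$\sum_j\frac{\zeta^j}{j!\,\Gamma(\rho j+1)}=Z^{-1/2}e^{(1+1/\rho)Z}\big(c_\rho+O(1/|Z|)\big),\qquad Z=(\rho\zeta)^{1/(1+\rho)},\quad c_\rho>0 .$$
Thus $f^*=w^{-1/2}e^w(c+O(1/|w|))$.

Multiplying a radial function by $r^2$ applies $\partial^2+z^{-1}\partial$ to its transform. Multiplying it by $r^2\cos2\varphi$ applies $\partial^2-z^{-1}\partial$. By Cauchy's estimates,
$$f_P^\ell(z)=w^\kappa e^w\big(c_k+O(1/|w|)\big),\tag{7}$$
with the same $c_k>0$ for $\ell=0,2$.

Let $Z_1,Z_2,\dots$ be independent and uniform on the unit disc. Their transform $2I_1(z)/z$ has only imaginary zeros. Its logarithm satisfies $\psi(z)=z-\frac32\log z+c+O(1/|z|)$.

Let $\zeta_H$ be the Hurwitz zeta function. Put $h=\frac32+\frac29(k-2)$ and
$$a_j=a\,(j-2+h)^{-3/4}\quad(j\ge2),\qquad a_1=-a\,\zeta_H(\tfrac34,h)>0 .$$
Let $F(z)=\prod_je^{\psi(a_jz)}$ be the transform of $\sum a_jZ_j$. For a suitable $a>0$,
$$F(z)=w^\kappa e^w\big(c+O(|z|^{-3/4})\big),\qquad c>0.\tag{8}$$

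To prove this, put $\psi^*(s)=\int_0^\infty\psi(z)z^{-s-1}dz$ for $1<\operatorname{Re}s<2$. It continues to $\operatorname{Re}s>-1$, with a simple pole at 1 and a double pole at 0. Rotating the ray of integration shows that it decays like $e^{-(\pi/2-\epsilon)|\operatorname{Im}s|}$. Now
$$\sum_{j\ge2}\psi(a_jz)=\frac1{2\pi i}\int_{\operatorname{Re}s=3/2}\psi^*(s)\,\zeta_H(\tfrac{3s}4,h)\,(az)^s\,ds .$$
Moving the line to $\operatorname{Re}s=-3/4$ gives
$$\tfrac43\psi^*(\tfrac43)(az)^{4/3}+a\,\zeta_H(\tfrac34,h)\,z-\tfrac32(\tfrac12-h)\log z+\mathrm{const}+O(|z|^{-3/4}).$$
Choose $a$ so that the first term is $w$, and add $\psi(a_1z)$. This gives (8).

### Step 2. From Laplace to Mellin transforms

**Lemma 8.** Let $p$ be continuous with $p(r)=O(e^{-r^2})$, and let $\ell\in\{0,2\}$. Suppose $K=\|f_p^\ell/F\|_\Sigma<\infty$. Then
$$\|A_p/A_P\|_{\mathcal D}\le CK,\qquad|p(r)|\le CK(1+r^k)e^{-r^4},$$
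with $C$ independent of $p$.

*Proof.* Write $f=f_p^\ell$. For $\operatorname{Re}s>0$ we have $\frac1{2\pi i}\int_{\operatorname{Re}z=1}e^{zx}z^{-s-1}dz=x_+^s/\Gamma(s+1)$. Integrating in $x$ gives
$$J(s):=\frac1{2\pi i}\int_{\operatorname{Re}z=1}\frac{f(z)}{z^{s+1}}\,dz=c_\ell(s)A_p(s),\qquad c_\ell(s)=\frac{2^{-s-1}}{\Gamma(1+\frac{s+\ell}2)\,\Gamma(1+\frac{s-\ell}2)} .$$
The function $f$ has order at most 2 and is bounded on the line. By (8), it decays on the boundary rays of $\Sigma$. By Phragmén–Lindelöf we may bend the ends of the contour onto these rays. So $J$ is entire, and is $O(K)$ on bounded sets.

Write $f=w^\kappa e^wE(w)$ for $|\arg w|\le7\pi/12$. Then $|E-E(\infty)|\le CK(|w|^{-1/4}+|w|^{-1/2})$. Let $m$ be the function given by (L) for $E-E(\infty)$. Put $\tau=\frac34s+1-\kappa$ and $c_0=4\cdot3^{-3/4}$.

For $\operatorname{Re}\tau>1$, change variables to $w$, straighten the contour to $\operatorname{Re}w=1$, and use Fubini's theorem. This gives
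$$J(s)=\frac{3c_0^{-s}}{4\,\Gamma(\tau)}\Big[E(\infty)+\int_0^1(1-u)^{\tau-1}m(u)\,du\Big].$$
The integral equals $\int_0^\infty e^{-\tau y}m(1-e^{-y})\,dy$. Since $|\arg(1-e^{-y})|\le|\arg y|$, we may rotate the $y$-ray by any angle below $\pi/24$. So the bracket is $E(\infty)+O(K|s|^{-1/4})$ for large $s\in\mathcal D$.

Stirling's formula gives $c_0^{-s}/(\Gamma(\tau)c_\ell(s)A_P(s))=\mathrm{const}+O(1/|s|)$. This proves the first bound for large $s$.

For bounded $s$, use $A_p=J/c_\ell$. The only possible zero of $c_\ell$ in $\mathcal D$ is $s=0$. There $A_p$ is holomorphic, and the maximum principle applies.

Now apply (L) to $\mu=A_p/A_P$, minus its limit. We get $m_1$ with $\|m_1\|_{L^1}\le CK$. Uniqueness of Mellin transforms gives
$$p(r)=\mu(\infty)P(r)+\int_0^\infty P(re^y)e^{2y}m_1(y)\,dy .$$
This proves the second bound for $r\ge1$.

For $r\le1$, move the line in the Mellin inversion formula $2\pi p(r)=\frac1{2\pi i}\int A_p(s)r^{-s-2}ds$ to $\operatorname{Re}s=-3$. The only possible pole is at $-2$, and it is simple because $p$ is bounded. The residue and the new integral are both $O(K)$. ∎

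### Step 3. Rational approximation

Fix a small $\eta>0$ and put
$$Q_0=(f_P^0+\eta f^*)/F,\qquad Q_2=\tfrac9{10}f_P^2/F .$$
Regard even functions of $z$ as functions of $\zeta=z^2$. Then $F$ is entire of order $2/3$, with negative zeros. By (7) and (8), $Q_\ell=Q_\ell(\infty)+O(|\zeta|^{-1/3})$ outside any sector around the negative axis. Also $Q_2(\infty)=\frac9{10}Q_0(\infty)>0$.

Let $\mathcal R$ be the space of rational functions $R(\zeta)$, bounded at infinity, for which $RF$ is entire.

*Claim: each $Q=Q_\ell$ lies in the $\|\cdot\|_\Sigma$-closure of $\mathcal R$.*

Consider the continuous functions on $\{|\arg\zeta|\le7\pi/8\}$ that are $o(|\zeta|^{-1/6})$, with the supremum norm weighted by $(1+|\zeta|)^{1/6}$. Let $\Lambda$ be a continuous functional on this space that annihilates the members of $\mathcal R$ vanishing at infinity. By Hahn–Banach, it suffices to show that $\Lambda(Q-Q(\infty))=0$.

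Let $\Omega$ be a sector of half-angle $\pi/16$ around the negative axis, with vertex strictly between $0$ and the first zero of $F$. The function $H(\xi)=\Lambda((\xi-\cdot)^{-1})$ is holomorphic and $O(|\xi|^{-5/6})$ on $\Omega$. It vanishes at the zeros of $F$, with at least their multiplicities.

So $(Q-Q(\infty))H$ is holomorphic on $\Omega$, and it is $O(|\xi|^{-7/6})$ on $\partial\Omega$. By the minimum modulus theorem for functions of finite order, $|F|\ge\exp(-|\xi|^{3/4})$ on arbitrarily large circles. Phragmén–Lindelöf therefore extends the bound $O(|\xi|^{-7/6})$ to all of $\Omega$.

Cauchy's formula outside $\Omega$, followed by Cauchy's theorem inside it, gives
$$\Lambda(Q-Q(\infty))=\frac1{2\pi i}\int_{\partial\Omega}(Q-Q(\infty))H\,d\xi=0 .$$
This proves the claim.

Choose real $R_0,R_2\in\mathcal R$ with $\|R_\ell-Q_\ell\|_\Sigma\le\delta'$, where $\delta'\ll\eta$. Since $Q_2(0)=0$, we may arrange $R_2(0)=0$ by subtracting a constant. Write $R_2=\zeta\tilde R_2$.

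### Step 4. Positivity

Let $q_N$ and $F_N$ be the density and transform of $\sum_{j\le N}a_jZ_j$, for $N\le\infty$. The density $q_N$ is radial and log-concave, hence radially nonincreasing. Its support has radius $\rho_N=\sum_{j\le N}a_j$.

Choose a large $N_0$ such that both $R_\ell F_{N_0}$ are entire. For $N_0\le N\le\infty$, define by Fourier multipliers
$$D_N=\big[R_0(\Delta)+(\partial_1^2-\partial_2^2)\tilde R_2(\Delta)\big]q_N .$$
Its two angular modes have transforms $R_\ell F_N$. For finite $N$, it is continuous and supported in the disc of radius $\rho_N$, by Paley–Wiener. Also $D_N=D_{N_0}*v_N$, where $v_N$ is the density of $\sum_{N_0<j\le N}a_jZ_j$. Hence $D_N\to D_\infty$ uniformly.

By Lemma 8, $D_\infty$ differs from $P(r)(1+\frac9{10}\cos2\varphi)+\eta e^{-r^4}$ by at most $C\delta'(1+r^k)e^{-r^4}$. So $D_\infty>0$ everywhere. We show that $D_N>0$ on its open disc for large finite $N$.

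*The edge.* Fix a finite $N\ge N_0$. Partial fractions produce radial $C^2$ functions $u=(\Delta+\lambda^2)^{-i}q_N$, with $i\ge1$, supported in the disc. Integrate their radial differential equations inward from $r=\rho_N$, and use the monotonicity of $q_N$. This gives $|u|+|u'|\le C(\rho_N-r)q_N(r)$ near the edge. Moreover $(\partial_1^2-\partial_2^2)u=(\Delta u-2u'/r)\cos2\varphi$. Hence, near the edge,
$$D_N/q_N=R_0(\infty)+R_2(\infty)\cos2\varphi+O(\rho_N-r),\qquad R_0(\infty)>|R_2(\infty)| .\tag{9}$$
In particular, with $\rho=\rho_{N_0}$, there is $\epsilon>0$ such that $D_{N_0}>0$ for $\rho-3\epsilon\le r<\rho$.

*Large $|x|$.* Fix a large $L$. Since $v_\infty$ decays faster than any exponential, there is $r_0$ with $v_\infty(r_0+\epsilon)<v_\infty(r_0)/L$. By convergence and log-concavity, $v_N(r+\epsilon)\le v_N(r)/L$ for all large $N$ and all $r\ge r_0$.

Let $r_0+\rho\le|x|<\rho_N$. The negative part of $D_{N_0}$ contributes at most $Cv_N(|x|-\rho+3\epsilon)$ to $D_{N_0}*v_N(x)$. The positive part contributes a strictly positive amount. That amount is at least $cv_N(|x|-\rho+2\epsilon)$, as we see by integrating over the disc of radius $\epsilon/2$ centred at $(\rho-\frac32\epsilon)x/|x|$. For $L>2C/c$ we get $D_N(x)>0$.

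On $|x|\le r_0+\rho$, positivity for large $N$ follows from uniform convergence. Fix such an $N$.

### Step 5. Realization as a chaos

By Step 4, the function $g=D_N/q_N=g_0(r)+g_2(r)\cos2\varphi$ is continuous and positive on the closed disc. It satisfies (9), and $g_2(0)=0$.

For any $\delta''>0$, choose polynomials $\tilde g_\ell$ in $r^2$ with
$$\tilde g_2(0)=0,\qquad|\tilde g_\ell-g_\ell|\le\delta''(\rho_N-r)^{1/2}.$$
To do this, first make $g_\ell$ smooth and constant near both endpoints, using (9). Then approximate in $C^1$, keeping the endpoint values. For small $\delta''$ and every $t\in[0,1]$, the function $\tilde g_0+t\tilde g_2\cos2\varphi$ is a polynomial in $x$ that is positive on the closed disc.

The usual asymptotics of $I_1$ give $|F_N(z)|\asymp F_N(\operatorname{Re}z)$ on $\Sigma$. They also give $\rho_N-F_N'(x)/F_N(x)\le C_N/(1+x)$ for $x\ge0$. By Cauchy–Schwarz, on $\Sigma$,
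$$|f^\ell_{\tilde g_\ell q_N}-R_\ell F_N|\le\delta''\int(\rho_N-x_1)^{1/2}e^{x_1\operatorname{Re}z}q_N\,dx\le\frac{C_N\delta''|F_N(z)|}{(1+|z|)^{1/2}} .\tag{10}$$

Convolve $(\tilde g_0+t\tilde g_2\cos2\varphi)q_N$ with the law of $\sum_{j>N}a_jZ_j$. The result has the form $p_0+tp_2\cos2\varphi$. Apply Lemma 8 to $p_0-P$ and to $p_2-\frac9{10}P$. By (10), the error in Proposition 7 is at most $C(\eta+\delta'+C_N\delta'')$, which is as small as we wish. The total mass $A_{p_0}(0)$ is then close to 1, and we normalize by it.

The normalized law $(\tilde g_0+t\tilde g_2\cos2\varphi)q_N$ is symmetric. It is the image of a positive analytic density on $(\mathbb S^3)^N$. By Proposition 4 and Example 2, it is the law of a chaos. The same holds for the uniform law on the disc.

Pad the two orders with fresh signs until they agree, and use disjoint sets of signs for the summands. Since $\sum a_j^2<\infty$, the whole sum lies in one chaos. This proves Proposition 7. ∎

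## 7. Proof of Theorem A

Identify $\mathbb R^2$ with $\mathbb C$. Apply Proposition 7 with a small $\delta$ to obtain two independent chaoses:

* $X$, with $k=2$ and density $p_0+tp_2\cos2\varphi$, where $t$ is chosen below;
* $X'$, with $k=4$ and density $p_0'+p_2'\cos2\varphi$.

Put $\mu_\ell=A_{p_\ell}/A_{P_2}$ and $\mu_\ell'=A_{p'_\ell}/A_{P_4}$. The variable $R=2\operatorname{Re}(XX')$ is a chaos.

The duplication formula gives $A_{P_2}(s)A_{P_4}(s)=2^{-s/2}\Gamma(2+s/2)$. The angular averages of $|\cos\varphi|^s$ and $|\cos\varphi|^s\cos2\varphi$ are, respectively,
$$c(s)=\frac{\Gamma(\frac{s+1}2)}{\sqrt\pi\,\Gamma(1+\frac s2)}\qquad\text{and}\qquad\frac s{s+2}\,c(s).$$
Arguments add under complex multiplication, and the circular convolution of $\cos2\varphi$ with itself is $\frac12\cos2\varphi$. Hence, for $s>0$,
$$\mathbb E|R|^s=\mathbb E|G|^s\,\Theta(s),\qquad\Theta(s)=\Big(1+\frac s2\Big)\mu_0\mu_0'+\frac{ts}4\,\mu_2\mu_2' .\tag{11}$$

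Choose $t$ so that $\Theta(-3/2)=0$. This gives $t=\frac23(\frac{10}9)^2+O(\delta)$, which lies in $(0,1)$. With exact values $\mu_0=\mu_0'=1$ and $\mu_2=\mu_2'=\frac9{10}$, we would have $\Theta(s)=1+2s/3$. Using the maximum principle near $-3/2$, we therefore get
$$\frac1{\Theta(s)}=\frac{3/2}{s+3/2}\,\big(1+\epsilon(s)\big),\qquad\|\epsilon\|_{\mathcal D}=O(\delta).$$

Apply (L) in the variable $s+7/4$. It gives $\epsilon(s)=\epsilon(\infty)+\int_0^\infty e^{-sy}m(y)\,dy$. Here $m$ is real on the positive axis and holomorphic in a sector around it, with
$$|m(y)|\le C\delta\,|y|^{-3/4}e^{-\frac74\operatorname{Re}y}.$$
Put
$$H(y)=1+\epsilon(\infty)+\int_0^ye^{3v/2}m(v)\,dv,\qquad \varrho(u)=\tfrac32u^{1/2}H(-\log u)\quad(0<u<1).$$
Then $\int_0^1u^s\varrho(u)\,du=1/\Theta(s)$. We have $H=1+O(\delta)$ and $\Theta(0)=1$. So $\varrho$ is a positive analytic probability density.

In the sector, $H(y)=H(0)+O(|y|^{1/4})$ near $0$, and $H(y)=H(\infty)+O(e^{-\operatorname{Re}y/4})$ near infinity. Thus $\varrho(u)$ is a $\frac32$-germ and $\varrho(1-u)$ is a $1$-germ. By Proposition 6 there is a symmetric chaos $W$, built from fresh signs, such that $|W|$ has density $\varrho$.

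The product $WR$ is a symmetric chaos of some order $m_0$. By (11), $\mathbb E|WR|^s=\mathbb E|G|^s$ for every $s>0$. The Gaussian law is determined by its moments, so $WR\sim N(0,1)$. Multiplying by fresh signs gives every order $m\ge m_0$. ∎
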